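\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\la{\lambda}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathcal N}
\def\A{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\baselineskip=17pt

\title[Fractional integrals with matrix weights]{Sharp bounds and weak-type theorems for fractional integrals with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture that the fractional integral $I_\alpha$ obeys the same sharp bound for matrix $\A_{p,q}$ weights as for scalar weights. For every $1\le p<n/\alpha$, we also characterize the scalar and matrix weights for which $I_\alpha$ and the fractional maximal operator satisfy the multiplier weak-type inequality, which answers a question of Cruz-Uribe and Sweeting, and we find the sharp bound for $I_\alpha$ in this inequality. When $p>1$, the characterization for $I_\alpha$ consists of a local condition and a strict inequality for an index of Boyd type.
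\end{abstract}


\maketitle

\section{Introduction and motivation}

Let $0<\alpha<n$, $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$. For a weight $w$ on $\R^n$, a theorem of Muckenhoupt and Wheeden \cite{mw74} states that
$$
wI_\alpha w^{-1}:L^p\longrightarrow L^q \mbox{ is bounded}\qquad\iff\qquad [w]_{p,q}<\infty,
$$
where $I_\alpha$ is the fractional integral
$$
I_\alpha f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
$$
and, with $Q$ ranging over the cubes with sides parallel to the axes,
$$
[w]_{p,q}=\sup_Q\bigg(\frac1{|Q|}\int_Qw^q\bigg)\bigg(\frac1{|Q|}\int_Qw^{-p'}\bigg)^{q/p'}.
$$
Put $\gamma=1-\alpha/n=1/p'+1/q$. Lacey, Moen, P\'erez and Torres \cite{lmpt} showed that
\begin{equation}\label{scalar}
\|wI_\alpha w^{-1}\|_{L^p\to L^q}\lesssim [w]_{p,q}^{\gamma\max(1,\,p'/q)},
\end{equation}
and that no smaller exponent is possible.

A matrix weight is a measurable function $W$ on $\R^n$ whose values are positive definite $d\times d$ matrices. We assume no local integrability. Denoting by $|\cdot|$ the operator norm, we say that $W\in\A_{p,q}$ if
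$$
[W]_{p,q}=\sup_Q\,|Q|^{-\gamma q}\int_Q\big\|\,|W(x)W^{-1}(\cdot)|\,\big\|_{L^{p'}(Q)}^q\,dx<\infty.
$$
Isralowitz and Moen \cite{im} proved that $WI_\alpha W^{-1}$ is then bounded on $\C^d$-valued functions. Their estimate has a strictly larger exponent than \eqref{scalar}, and it has been conjectured (see \cite[Section 1]{cs}) that
\begin{equation}\label{conj}
\|WI_\alpha W^{-1}\|_{L^p\to L^q}\lesssim [W]_{p,q}^{\gamma\max(1,\,p'/q)}.
\end{equation}
This is the fractional counterpart of the matrix $A_2$ conjecture for singular integrals. The latter was disproved by Domelevo, Petermichl, Treil and Volberg \cite{dptv} (see \cite{jqwx} for other values of $p$).

A matrix weight cannot be treated as a measure. Weak-type inequalities therefore take the multiplier form introduced in \cite{mw77}:
\begin{equation}\label{weak}
WI_\alpha W^{-1}:L^p\longrightarrow L^{q,\infty},
\end{equation}
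where now $p=1$ is allowed and $\|g\|_{L^{q,\infty}}=\sup_{\la>0}\la|\{|g|>\la\}|^{1/q}$. The same inequality is of interest for the maximal operator
$$
M_{W,\alpha}f(x)=\sup_{Q\ni x}|Q|^{-\gamma}\int_Q|W(x)W^{-1}(y)f(y)|\,dy.
$$
Cruz-Uribe and Sweeting \cite{cs} proved that $\A_{p,q}$ is sufficient for both operators. They posed the problem, open even for $d=1$, of finding necessary and sufficient conditions. Let us write $W\in\A^*_{p,q}$ if
$$
[W]_*=\sup_Q\,|Q|^{-\gamma}\Big\|\chi_Q(x)\,\big\|\,|W(x)W^{-1}(\cdot)|\,\big\|_{L^{p'}(Q)}\Big\|_{L^{q,\infty}(dx)}<\infty.
$$
One case of the problem has since been solved:

\begin{theorem}\cite{sw}\label{sweeting}
If $d=1$ and $1<p<n/\alpha$, then
$$
M_{w,\alpha}:L^p\longrightarrow L^{q,\infty}\mbox{ is bounded}\qquad\iff\qquad w\in\A^*_{p,q}.
$$
\end{theorem}

\begin{remark}\label{known}
\

\noindent (i) For $p=d=1$, the class of weights for $M_{w,\alpha}$ is known to lie between $\A_{1,q}$ and $\A^*_{1,q}$ \cite[Proposition 4.19]{wz}. Multiplier weak-type estimates for fractional sparse operators are studied in \cite{wa}. We know of no characterization of \eqref{weak} in the literature.

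\noindent (ii) The bound for \eqref{weak} in \cite{cs} has order $[W]_{p,q}^{1+1/q}$. Later improvements for fractional operators are surveyed in the introduction of \cite{sw}. For singular integrals, sharp bounds of this kind are obtained in \cite{llor, byy}, and the optimal exponents are in general larger for matrix weights than for scalar ones.
\end{remark}

This paper has two aims.
\medskip

\noindent (i) We prove \eqref{conj}, and we show that the sharp exponent in \eqref{weak} is $\max(\gamma,2/q)$ for every $d\ge1$ (Theorem~\ref{sharp} and Proposition~\ref{optimal}).
\medskip

\noindent (ii) We solve the problem of Cruz-Uribe and Sweeting for both operators, all $d\ge1$ and all $1\le p<n/\alpha$ (Theorems~\ref{maximal}, \ref{boyd} and \ref{endpoint}). For $p>1$, the answer for $I_\alpha$ is
$$
WI_\alpha W^{-1}:L^p\longrightarrow L^{q,\infty}\mbox{ is bounded}\quad\iff\quad W\in\A^*_{p,q}\ \mbox{ and }\ \iota(W)<n-\alpha,
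$$
where $\iota(W)$ is an index of Boyd type. This class lies strictly between $\A_{p,q}$ and $\A^*_{p,q}$.
\medskip

We follow the scheme that Agora, Antezana, Carro and Soria \cite{aacs}, building on Neugebauer \cite{ne}, devised for weighted Lorentz spaces. One attaches a submultiplicative function to the weight and shows that it beats the critical power by a logarithm. Submultiplicativity then turns the logarithm into a power. In Section 2 we carry this out for two such functions and keep track of the constants. The first function gives the exponents in (i), and the second gives the index in (ii).

To apply these scalar estimates to matrices, we prove in Section 3 a characterization of the boundedness of $I_\alpha$ for two arbitrary matrix weights. For $d=1$ and the strong type, conditions of that form go back to Gabidzashvili and Kokilashvili (see \cite{kk, saw}). Our proof uses the bisection argument of Christ and Kiselev \cite{ck}, and the device of inverting the kernel by a Fourier expansion, which appears in \cite{ja, go}. It depends on $p<q$, and gives no information when $\alpha=0$.

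We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n,d,\alpha,p,q$, unless we say otherwise, and $A\approx B$ if $A\lesssim B\lesssim A$. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $tQ$ is the concentric cube of side $t\ell(Q)$. For a scalar weight, $u(E)=\int_Eu$. Finally, $M$ is the Hardy--Littlewood maximal operator.

\section{The case $d=1$: two submultiplicative functions}

Matrix weights will enter our estimates through families of scalar weights, so we treat these first. The two propositions below are known in substance. The first follows from the sharp reverse H\"older inequality of \cite{hp}, and the second is a form of the self-improvement of the $B_p$ condition \cite{am, ne}. We need them with uniform constants, and we derive both from the following quantitative version of \cite[Lemma 2.4]{aacs}.

\begin{lemma}\label{sub}
Let $\varphi:[1,\infty)\to[0,\infty)$ satisfy $\varphi(st)\le\varphi(s)\varphi(t)$. If $t_0>1$, $\varphi(t_0)\le1/2$ and $\varphi\le A$ on $[1,t_0]$, then
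$$
\varphi(t)\le 2A\,t^{-\log2/\log t_0},\qquad t\ge1.
$$
\end{lemma}

\begin{proof}
If $t_0^j\le t<t_0^{j+1}$, then $\varphi(t)\le2^{-j}A$, while $2^{-j-1}<t^{-\log2/\log t_0}$.
\end{proof}

For a positive, locally integrable function $u$, let
$$
[u]_\infty=\sup_Q\frac1{u(Q)}\int_QM(u\chi_Q)\ge1.
$$
We shall use that $[u]_\infty\le C(n,r)[u]_{A_r}$ for $1\le r<\infty$, where $[u]_{A_r}$ is the usual Muckenhoupt constant \cite{hp}.

\begin{proposition}\label{lower}
There is $0<c_n\le1/2$ such that, if $0<\delta\le c_n/[u]_\infty$, then for every cube $Q$, every measurable $E\subset Q$ and every $\la>0$,
\begin{equation}\label{ainf}
u(E)\le2\bigg(\frac{|E|}{|Q|}\bigg)^{\delta}u(Q)
\end{equation}
and
\begin{equation}\label{distr}
|\{x\in Q:u(x)>\la\}|\le|Q|\bigg(\frac{2u(Q)}{\la|Q|}\bigg)^{1+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge1$, consider the nonincreasing function
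$$
\underline u(t)=\sup\bigg\{\frac{u(E)}{u(Q)}:E\subset Q,\ t|E|\le|Q|\bigg\}\le1.
$$
Suppose that $E\subset Q$ and $2^nst|E|\le|Q|$, with $s,t\ge1$. Let $F$ be the union of the maximal dyadic subcubes $P$ of $Q$ such that $2^ns|E\cap P|>|P|$. Then $F$ contains almost all of $E$, $s|E\cap P|\le|P|$ for each $P$, and $t|F|\le|Q|$. Hence $u(E)\le\underline u(s)u(F)\le\underline u(s)\underline u(t)u(Q)$, and so
$$
\underline u(2^nst)\le\underline u(s)\,\underline u(t).
$$
It follows that the function $\varphi$, equal to $1$ on $[1,2^n)$ and to $\underline u(2^{-n}t)$ for $t\ge2^n$, is submultiplicative. Also, $\underline u\le\varphi\le1$.

Next we gain a logarithm. Let $E\subset Q$ with $0<t|E|\le|Q|$ and $t>2$. For $u(E)/|Q|<\la<u(E)/(2|E|)$, let $F_\la$ be the union of the Calder\'on--Zygmund subcubes of $Q$ for $u\chi_E$ at height $\la$. Since $u\le\la$ almost everywhere on $E\setminus F_\la$,
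$$
2^n\la|F_\la|\ge u(E\cap F_\la)\ge u(E)-\la|E|\ge u(E)/2.
$$
On $F_\la$ we have $M(u\chi_Q)>\la$. Integration in $\la$ gives
$$
[u]_\infty u(Q)\ge2^{-n-1}u(E)\log(t/2),
$$
so that $\underline u(t)\le2^{n+1}[u]_\infty/\log(t/2)$. Thus $\varphi(t_0)\le1/2$ for $t_0=2^{n+1}\exp(2^{n+2}[u]_\infty)$, and Lemma~\ref{sub} gives \eqref{ainf}.

Let now $E=\{x\in Q:u(x)>\la\}$, $\theta=|E|/|Q|$ and $\tau=2u(Q)/(\la|Q|)$. By \eqref{ainf}, $\theta\le\tau\theta^\delta$. If $\tau\le1$, then $\theta\le\tau^{1/(1-\delta)}\le\tau^{1+\delta}$. If $\tau>1$, \eqref{distr} is trivial.
\end{proof}

\begin{proposition}\label{upper}
Let $\sigma$ be positive and locally integrable, and let $a>0$. Suppose that, for every cube $Q$,
$$
\sum_{j\ge0}2^{-ja}\sigma(2^jQ)\le A\,\sigma(Q).
$$
Then there are $C,\varepsilon>0$, depending only on $a$ and $A$, such that $\sigma(tQ)\le Ct^{a-\varepsilon}\sigma(Q)$ for every cube $Q$ and every $t\ge1$.
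\end{proposition}

\begin{proof}
The function $\varphi(t)=t^{-a}\sup_Q\sigma(tQ)/\sigma(Q)$ is submultiplicative. Fix $Q$ and put $s_j=2^{-ja}\sigma(2^jQ)$. The hypothesis for the cube $2^jQ$ gives $s_J\le As_j$ whenever $0\le j\le J$. Therefore
$$
(J+1)s_J\le A\sum_{j=0}^Js_j\le A^2s_0,
$$
that is, $\varphi(2^J)\le A^2/(J+1)$. Moreover, $\varphi\le A2^{Ja}$ on $[1,2^J]$. We apply Lemma~\ref{sub} with $t_0=2^J$, where $J$ is the least integer with $J\ge2A^2$.
\end{proof}

\section{The two-weight theorem for $I_\alpha$}

In this section $1\le p<q<\infty$ are arbitrary, $\gamma=1-\alpha/n$, and $Y$ is either $L^q$ or $L^{q,\infty}$. For both spaces,
\begin{equation}\label{sup}
\Big\|\sup_i|g_i|\Big\|_Y^q\le\sum_i\|g_i\|_Y^q.
\end{equation}
Since $q>1$, Minkowski's inequality for series and integrals also holds in $Y$, up to a constant depending on $q$.

Let $U$ and $V$ be measurable $d\times d$ matrix functions. We call $f$ admissible if $f$ and $Vf$ are bounded and have compact support, and we define $\|UI_\alpha V\|_{L^p\to Y}$ by testing on admissible functions. Put $k(x,y)=|U(x)V(y)|$ and, for bounded functions $a,b\ge0$,
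$$
\N_Y(a,b)=\Big\|a(x)\,\|k(x,\cdot)b\|_{L^{p'}}\Big\|_{Y(dx)}.
$$
To each cube we associate the function
\begin{equation}\label{KQ}
K_Q(x)=(\ell(Q)+|x-x_Q|)^{\alpha-n}\approx\sup_{j\ge0}|2^jQ|^{-\gamma}\chi_{2^jQ}(x).
\end{equation}

\begin{theorem}\label{two}
If $1\le p<q<\infty$, then
$$
\|UI_\alpha V\|_{L^p\to Y}\approx\mathcal T:=\sup_Q\N_Y(\chi_Q,K_Q)+\sup_Q\N_Y(K_Q,\chi_Q).
$$
Moreover, for every $f\in L^p$,
\begin{equation}\label{positive}
\bigg\|\int_{\R^n}\frac{k(x,y)|f(y)|}{|x-y|^{n-\alpha}}\,dy\bigg\|_{Y(dx)}\lesssim\mathcal T\,\|f\|_{L^p}.
\end{equation}
\end{theorem}

We need four lemmas. The first one plays the role of the reducing matrices of \cite{go}.

\begin{lemma}\label{rank}
Suppose that $b|V|\in L^{p'}$. There are bounded functions $f_1,\dots,f_d$ with compact support and $\|f_i\|_{L^p}\le1$ such that the vectors $\zeta_i=\int bVf_i$ satisfy, for every $d\times d$ matrix $A$,
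$$
\big\|\,|AV|\,b\,\big\|_{L^{p'}}\approx\sum_{i=1}^d|A\zeta_i|.
$$
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the bounded set of all vectors $\int bVf$, with $f$ bounded, of compact support and $\|f\|_{L^p}\le1$. Let $m$ be the dimension of its span. Choose $\zeta_1,\dots,\zeta_m\in\mathcal K$ whose determinant in this span is, in modulus, at least half of the supremum of such determinants. Put $\zeta_i=0$ for $i>m$. By Cramer's rule, every $\zeta\in\mathcal K$ is a combination of the $\zeta_i$ with coefficients of modulus at most $2$. Hence
$$
\sup_{\zeta\in\mathcal K}|A\zeta|\approx\sum_i|A\zeta_i|.
$$
This supremum is at most $\|\,|AV|b\,\|_{L^{p'}}$, and it is at least the $L^{p'}$ norm of each entry of $bAV$.
\end{proof}

Apply the lemma with $A=U(x)$ and with $b$ restricted to the set $\{y:|y|+|V(y)|\le R\}$, and let $R\to\infty$. Together with H\"older's inequality, this gives
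\begin{equation}\label{finite}
\N_Y(a,b)\approx\sup\bigg\{\Big\|aU\int bVf\Big\|_Y:f\mbox{ admissible},\ \|f\|_{L^p}\le1\bigg\}.
\end{equation}
When $Y=L^q$, the right-hand side is the norm of the form $\langle\int bVf,\int aU^*g\rangle$ on $L^p\times L^{q'}$. Repeating the argument in the variable $g$, we obtain
\begin{equation}\label{swap}
\N_{L^q}(a,b)\approx\Big\|b(y)\,\|k(\cdot,y)a\|_{L^q}\Big\|_{L^{p'}(dy)}.
\end{equation}

\begin{lemma}\label{invert}
For every cube $Q$ there is a measurable function $\mu(\xi,y)$ such that $\int\sup_y|\mu(\xi,y)|\,d\xi\lesssim1$ and
$$
K_Q(y)|x-y|^{n-\alpha}=\int_{\R^n}e^{ix\cdot\xi}\mu(\xi,y)\,d\xi,\qquad x\in Q,\ y\in\R^n.
$$
\end{lemma}

\begin{proof}
By translation and dilation, we may assume that $x_Q=0$ and $\ell(Q)=1$. Take $\phi\in C_c^\infty(2Q)$ equal to $1$ on $Q$. Write
$$
|x|^{n-\alpha}=\sum_{j\in\mathbb Z}2^{j(n-\alpha)}\eta(2^{-j}x),
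$$
with $\eta$ smooth and supported in $\{1/2\le|x|\le2\}$, and put
$$
h_{j,y}(x)=K_Q(y)\,2^{j(n-\alpha)}\phi(x)\,\eta(2^{-j}(x-y)).
$$
If $2^j\le4\sqrt n$, integration by parts gives, uniformly in $y$,
$$
|\widehat{h_{j,y}}(\xi)|\lesssim2^{j(n-\alpha)}\,2^{jn}(1+2^j|\xi|)^{-n-1}.
$$
The sum of these bounds is integrable in $\xi$, because $\alpha<n$. If $2^j>4\sqrt n$, then $h_{j,y}=0$ unless $|y|\approx2^j$. In that case $K_Q(y)2^{j(n-\alpha)}\approx1$ and $|\widehat{h_{j,y}}(\xi)|\lesssim(1+|\xi|)^{-n-1}$, and for each $y$ only a bounded number of such $j$ occur. The lemma follows by Fourier inversion, with $\mu(\xi,y)=(2\pi)^{-n}\sum_j\widehat{h_{j,y}}(\xi)$.
\end{proof}

The next lemma reduces matters to concentric cubes. For a scalar function $f\ge0$, let
$$
T_Qf(x)=|Q|^{-\gamma}\chi_Q(x)\int_Qk(x,y)f(y)\,dy,
$$
and let $Q_j(z)$, $j\in\mathbb Z$, be the closed cube with center $z$ and side $2^j$.

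\begin{lemma}\label{chain}
Suppose that $\|\sum_jT_{Q_j(z)}f\|_Y\le B\|f\|_{L^p}$ for all $z\in\R^n$ and $f\ge0$. Then, for every dyadic grid $\mathcal D$,
$$
\Big\|\sum_{Q\in\mathcal D}T_Qf\Big\|_Y\lesssim B\|f\|_{L^p}.
$$
The same is true if both sums are replaced by suprema.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^p}=1$ and $d\nu=f^p\,dx$. Cubes with $\nu(Q)=0$ contribute nothing. Each of the others belongs to one of the families
$$
\mathcal D_m=\{Q\in\mathcal D:2^{-m-1}<\nu(Q)\le2^{-m}\},\qquad m\ge0.
$$
A cube of $\mathcal D_m$ cannot contain two disjoint cubes of $\mathcal D_m$. Consequently, having nonempty intersection is an equivalence relation on $\mathcal D_m$, and each class is totally ordered by inclusion. If $P$ is the union of a class, then $2^{-m-1}<\nu(P)\le2^{-m}$. Different classes have disjoint unions, so there are fewer than $2^{m+1}$ classes.

Since $\nu$ is finite and absolutely continuous, each class has a smallest cube. Let $z$ be a point of it. A cube $Q$ of the class with side $2^j$ lies in $Q_{j+1}(z)$, and hence
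$$
T_Qf\le2^n\chi_P\,T_{Q_{j+1}(z)}(f\chi_P).
$$
The sum over the class is thus supported in $P$ and has norm $\lesssim B2^{-m/p}$. By \eqref{sup},
$$
\Big\|\sum_{Q\in\mathcal D_m}T_Qf\Big\|_Y\lesssim B\,2^{m/q-m/p},
$$
which is summable in $m$ because $p<q$. The proof for suprema is identical.
\end{proof}

\begin{lemma}\label{hardy}
For every $z\in\R^n$ and $f\ge0$, we have $\|\sum_jT_{Q_j(z)}f\|_Y\lesssim\mathcal T\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^p}=1$, $d\nu=f^p\,dx$ and $\rho(x)=\max_i|x_i-z_i|$. Summing a geometric series, we get
\begin{equation}\label{max}
\sum_jT_{Q_j(z)}f(x)\lesssim\int\frac{k(x,y)f(y)}{\max(\rho(x),\rho(y))^{n-\alpha}}\,dy.
\end{equation}
The function $F(r)=\nu(\{\rho<r\})$ is continuous and nondecreasing. Hence $\theta=F\circ\rho$ satisfies $\nu(\{\theta\in J\})=|J|$ for every interval $J\subset[0,1]$. In particular, for fixed $x$, the set $\{y:\theta(y)=\theta(x)\}$ does not contribute to \eqref{max}.

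If $\theta(x)\ne\theta(y)$, there is a dyadic interval $J\subset[0,1]$ such that one of these numbers lies in its left half $J^-$ and the other in its right half $J^+$. Here the intervals are closed on the left, and the point $1$ is added to the last interval of each generation.

Let $r>0$ be the least number such that $F(r)$ is the midpoint of $J$, and let $R$ be the cube with center $z$ and side $2r$. Put $A^\pm=\{\theta\in J^\pm\}$. Then $A^-\subset R$. On $A^+$ we have $\rho\ge r$, and so $\rho^{\alpha-n}\lesssim K_R$. The right-hand side of \eqref{max} is therefore $\lesssim\sum_Jg_J(x)$, where
$$
g_J(x)=\chi_{A^-}(x)\int_{A^+}k(x,y)K_R(y)f(y)\,dy+\chi_{A^+}(x)K_R(x)\int_{A^-}k(x,y)f(y)\,dy.
$$
H\"older's inequality gives $\|g_J\|_Y\lesssim\mathcal T|J|^{1/p}$. The $2^m$ functions $g_J$ with $|J|=2^{-m}$ have disjoint supports. By \eqref{sup}, their sum has norm $\lesssim\mathcal T2^{m/q-m/p}$, and we can again sum in $m$.
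\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We use the standard fact that there are $3^n$ dyadic grids such that every cube $R$ is contained in a cube of one of them with side at most $6\ell(R)$. It implies that
$$
|x-y|^{\alpha-n}\lesssim\sum_{\mathcal D}\sum_{Q\in\mathcal D}|Q|^{-\gamma}\chi_Q(x)\chi_Q(y),
$$
where $\mathcal D$ runs over these grids. Thus \eqref{positive} follows from Lemmas~\ref{chain} and \ref{hardy}, and it gives $\|UI_\alpha V\|_{L^p\to Y}\lesssim\mathcal T$.

For the converse, let $f$ be admissible. By Lemma~\ref{invert} and Fubini's theorem,
$$
U(x)\int K_QVf=\int e^{ix\cdot\xi}\,U(x)I_\alpha\big(V\mu(\xi,\cdot)f\big)(x)\,d\xi,\qquad x\in Q.
$$
Exchanging the roles of the two variables in that lemma, we also have
$$
K_Q(x)U(x)\int_QVf=\int\mu(\xi,x)\,U(x)I_\alpha\big(Ve^{i\xi\cdot(\cdot)}f\chi_Q\big)(x)\,d\xi,\qquad x\in\R^n.
$$
Minkowski's inequality and \eqref{finite} now bound both $\N_Y(\chi_Q,K_Q)$ and $\N_Y(K_Q,\chi_Q)$ by a constant times $\|UI_\alpha V\|_{L^p\to Y}$.
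\end{proof}

\section{The sharp bounds for $\A_{p,q}$ weights}

From now on, $1\le p<n/\alpha$, $1/q=1/p-\alpha/n$, $U=W$ and $V=W^{-1}$. Thus
$$
k(x,y)=|W(x)W^{-1}(y)|=|W^{-1}(y)W(x)|,\qquad [W]_{p,q}^{1/q}=\sup_Q|Q|^{-\gamma}\N_{L^q}(\chi_Q,\chi_Q).
$$
For $p=1$, the usual definition of $[W]_{1,q}$ takes the two norms in the opposite order, which is equivalent by \eqref{swap}.

For $0\ne\zeta\in\C^d$, we consider the scalar weights
$$
u_\zeta=|W\zeta|^q\qquad\mbox{and, if }p>1,\qquad\sigma_\zeta=|W^{-1}\zeta|^{p'}.
$$
They are related to $k$ in two ways. First,
\begin{equation}\label{below}
|W(x)\zeta|\le k(x,y)|W(y)\zeta|,\qquad |W^{-1}(y)\zeta|\le k(x,y)|W^{-1}(x)\zeta|.
\end{equation}
Second, if $e_1,\dots,e_d$ is the canonical basis, then
\begin{equation}\label{sum}
k(x,y)^q\approx\sum_iu_{W^{-1}(y)e_i}(x),\qquad k(x,y)^{p'}\approx\sum_i\sigma_{W(x)e_i}(y).
\end{equation}

Put $[W]_\infty=\sup_\zeta[u_\zeta]_\infty$ and $[W]'_\infty=\sup_\zeta[\sigma_\zeta]_\infty$. By \eqref{below}, the scalar weights $|W\zeta|$ and $1/|W^{-1}\zeta|$ have $\A_{p,q}$ constant at most $[W]_{p,q}$. In other words, $[u_\zeta]_{A_{1+q/p'}}\le[W]_{p,q}$ and $[\sigma_\zeta]_{A_{1+p'/q}}\le[W]_{p,q}^{p'/q}$. Hence
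\begin{equation}\label{chars}
[W]_\infty\lesssim[W]_{p,q},\qquad[W]'_\infty\lesssim[W]_{p,q}^{p'/q}.
\end{equation}

We can now prove \eqref{conj}. For $d=1$, the mixed estimate in part (i) is due to Cruz-Uribe and Moen \cite{cm}.

\begin{theorem}\label{sharp}
Let $W\in\A_{p,q}$.

\noindent (i) If $1<p<n/\alpha$, then
$$
\|WI_\alpha W^{-1}\|_{L^p\to L^q}\lesssim[W]_{p,q}^{1/q}\Big([W]_\infty^{1/p'}+([W]'_\infty)^{1/q}\Big)\lesssim[W]_{p,q}^{\gamma\max(1,\,p'/q)}.
$$

\noindent (ii) If $1\le p<n/\alpha$, then
$$
\|WI_\alpha W^{-1}\|_{L^p\to L^{q,\infty}}\lesssim[W]_{p,q}^{1/q}\,[W]_\infty^{\max(1/p',\,1/q)}\lesssim[W]_{p,q}^{\max(\gamma,\,2/q)}.
$$
\end{theorem}

\begin{proof}
In each part the second inequality follows from \eqref{chars}, since $1/q+1/p'=\gamma$ and $1/q+p'/q^2=\gamma p'/q$. For the first inequalities, we estimate the quantities in Theorem~\ref{two}. Fix $Q$, and put $Q_j=2^jQ$ and $\delta=c_n/[W]_\infty$.

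By \eqref{sum} and \eqref{ainf}, for every $y$ and $j\ge0$,
$$
\|k(\cdot,y)\|_{L^q(Q)}\lesssim2^{-jn\delta/q}\|k(\cdot,y)\|_{L^q(Q_j)}.
$$
Using \eqref{KQ}, and \eqref{swap} in both directions, we obtain
\begin{equation}\label{t1}
\begin{aligned}
\N_{L^q}(\chi_Q,K_Q)&\lesssim\Big\|\big\{2^{-jn\delta/q}|Q_j|^{-\gamma}\N_{L^q}(\chi_{Q_j},\chi_{Q_j})\big\}_{j\ge0}\Big\|_{\ell^{p'}}\\
&\lesssim[W]_{p,q}^{1/q}\,[W]_\infty^{1/p'}.
\end{aligned}
\end{equation}
If $p>1$, the same argument applies to the weights $\sigma_\zeta$. With $\delta'=c_n/[W]'_\infty$, it gives
$$
\|k(x,\cdot)\|_{L^{p'}(Q)}\lesssim2^{-jn\delta'/p'}\|k(x,\cdot)\|_{L^{p'}(Q_j)},
$$
and therefore
$$
\N_{L^q}(K_Q,\chi_Q)^q\lesssim[W]_{p,q}\sum_{j\ge0}2^{-jn\delta'q/p'}\lesssim[W]_{p,q}\,[W]'_\infty.
$$
This proves (i).

The estimate \eqref{t1} also bounds $\N_{L^{q,\infty}}(\chi_Q,K_Q)$, so for (ii) only $\N_{L^{q,\infty}}(K_Q,\chi_Q)$ remains. Let
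$$
g_j(x)=|Q_j|^{-\gamma}\|k(x,\cdot)\|_{L^{p'}(Q_j)}.
$$
Then $\int_{Q_j}g_j^q\le[W]_{p,q}$ and
$$
K_Q(x)\|k(x,\cdot)\|_{L^{p'}(Q)}\lesssim\sup_{j\ge0}g_j(x)\chi_{Q_j}(x).
$$
Since $g_j(x)$ is finite for some $x$, we have $|W^{-1}|\in L^{p'}(Q_j)$. By Lemma~\ref{rank}, $g_j^q$ is comparable to a sum of at most $d$ weights $u_\zeta$. We apply \eqref{distr} to each of them. With $\Lambda=[W]_{p,q}\la^{-q}$, this yields
$$
\sum_{j\ge0}|\{x\in Q_j:g_j(x)>\la\}|\lesssim\sum_{j\ge0}|Q_j|\min\bigg(1,\Big(\frac{\Lambda}{|Q_j|}\Big)^{1+\delta}\bigg)\lesssim\frac\Lambda\delta.
$$
Hence $\N_{L^{q,\infty}}(K_Q,\chi_Q)^q\lesssim[W]_{p,q}[W]_\infty$, and (ii) follows.
\end{proof}

\begin{remark}
By \eqref{positive}, these bounds hold for all $f\in L^p$, and for every scalar kernel dominated by $|x-y|^{\alpha-n}$. The bound in (ii) also holds for $M_{W,\alpha}$, since $M_{W,\alpha}f$ is pointwise dominated by a constant times the integral in \eqref{positive}.
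\end{remark}

Taking $W=w\,\mathrm{Id}$, we see from \cite{lmpt} that the last exponent in (i) is optimal for every $d$. Let us check that the same is true in (ii). The second example below is modeled on the construction for $\alpha=0$ in \cite{llor}.

\begin{proposition}\label{optimal}
For every integer $N\ge2$ there is a scalar weight $w$ such that
$$
[w]_{p,q}\lesssim N\qquad\mbox{and}\qquad\|wI_\alpha w^{-1}\|_{L^p\to L^{q,\infty}}\gtrsim N^{\max(\gamma,\,2/q)}.
$$
\end{proposition}

\begin{proof}
Let $v(x)=N$ for $|x|\le1$ and $v(x)=|x|^{1/N-n}$ for $|x|>1$. This function is radially nonincreasing, and its mean over $B(0,|x|)$ is $\lesssim Nv(x)$. Hence $[v]_{A_1}\lesssim N$. Let $Q$ be the cube with center $0$ and side $1/\sqrt n$.

If $p'\le q$, take $w=v^{1/q}$. Then $[w]_{p,q}\le[v]_{A_1}\lesssim N$ and
$$
\N_{L^{q,\infty}}(\chi_Q,K_Q)\gtrsim N^{1/q}\bigg(\int_{|y|>1}|y|^{-n-p'/(qN)}\,dy\bigg)^{1/p'}\approx N^\gamma.
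$$

If $p'>q$, put $z_j=(2^{j+2},0,\dots,0)$, $B_j=B(z_j,2^j)$ and $v_j=2^{jn}v(\cdot-z_j)$, for $1\le j\le N$. The balls $B_j$ are disjoint, $\int_{B_j}v_j\lesssim N2^{jn}$, and $v_j\le2$ outside $B_j$. Define
$$
s=1+N^{-q/p'}\sum_{j=1}^Nv_j\chi_{B_j},\qquad w=v^{-1/p'}s^{1/q}.
$$
For a cube $R$, write $\omega_R(h)=h(R)/(|R|\inf_Rh)$. The quantity whose supremum over $R$ defines $[w]_{p,q}$ is at most $\omega_R(s)\,\omega_R(v)^{q/p'}$.

Suppose that $R$ meets some $B_j$ with $2^j>2\ell(R)$. Then it meets no other ball, and $\omega_R(v)\approx1$. Since $[v_j]_{A_1}\lesssim N$ and $N^{-q/p'}v_j\le2s$, we have $\omega_R(s)\lesssim N$. If $R$ meets no such ball, then $s(R)\lesssim N^{1-q/p'}|R|$ and $s\ge1$, while $\omega_R(v)\lesssim N$. In both cases the product is $\lesssim N$, so $[w]_{p,q}\lesssim N$.

Finally, $w^{-1}=N^{1/p'}$ on $Q$. On each of the $N$ balls $B(z_j,1)$ we have $v\approx2^{-jn}$, $s\ge N^{1-q/p'}2^{jn}$ and $K_Q\approx2^{-jn\gamma}$, and so $wK_Q\gtrsim N^{1/q-1/p'}$ there. Thus $\N_{L^{q,\infty}}(K_Q,\chi_Q)\gtrsim N^{2/q}$. In both ranges of $p$, Theorem~\ref{two} completes the proof.
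\end{proof}

\section{Weak-type boundedness of $I_\alpha$ and of the fractional maximal operator}

In this section $\N=\N_{L^{q,\infty}}$, so that $[W]_*=\sup_Q|Q|^{-\gamma}\N(\chi_Q,\chi_Q)$, and constants may depend on $W$. If $W\in\A^*_{p,q}$, then $k(x,\cdot)\in L^{p'}(Q)$ for some $x$, and hence $|W^{-1}|\in L^{p'}(Q)$, for every cube $Q$.

\begin{definition}
For $p>1$ and $W\in\A^*_{p,q}$, let
$$
\overline W(t)=\sup_{Q,\ \zeta\ne0}\bigg(\frac{\sigma_\zeta(tQ)}{\sigma_\zeta(Q)}\bigg)^{1/p'},\quad t\ge1,\qquad\mbox{and}\qquad\iota(W)=\lim_{t\to\infty}\frac{\log\overline W(t)}{\log t}.
$$
\end{definition}

The function $\overline W$ is nondecreasing and submultiplicative. The next lemma shows that it is finite, so the limit exists, and that $\iota(W)\le n-\alpha$.

\begin{lemma}\label{test}
Let $p>1$ and $W\in\A^*_{p,q}$. For every bounded set $E$ of positive measure, every bounded $b\ge0$ and every $\zeta\ne0$,
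\begin{equation}\label{testeq}
\Big(\frac{|E|}2\Big)^{\gamma}\bigg(\int b^{p'}\sigma_\zeta\bigg)^{1/p'}\le\N(\chi_E,b)\,\sigma_\zeta(E)^{1/p'}.
\end{equation}
Consequently, $\overline W(t)\lesssim t^{n-\alpha}$, and there is $0<\kappa<1$ such that, for all $x$, $Q$ and $j\ge0$,
\begin{equation}\label{rd}
\|k(x,\cdot)\|_{L^{p'}(Q)}\lesssim\kappa^j\|k(x,\cdot)\|_{L^{p'}(2^jQ)}.
\end{equation}
\end{lemma}

\begin{proof}
On a subset of $E$ of measure at least $|E|/2$, we have $\sigma_\zeta\le2\sigma_\zeta(E)/|E|$. For $x$ in this subset, \eqref{below} gives
$$
\|k(x,\cdot)b\|_{L^{p'}}\ge\bigg(\frac{|E|}{2\sigma_\zeta(E)}\bigg)^{1/p'}\bigg(\int b^{p'}\sigma_\zeta\bigg)^{1/p'},
$$
and \eqref{testeq} follows. The choice $E=Q$, $b=\chi_{tQ}$ gives the bound for $\overline W$. The choice $E=2Q\setminus Q$, $b=\chi_{2Q}$ gives $\sigma_\zeta(2Q)\le C\sigma_\zeta(2Q\setminus Q)$, with $C>1$ independent of $Q$ and $\zeta$. Thus $\sigma_\zeta(Q)\le(1-1/C)\sigma_\zeta(2Q)$. Iterating and using \eqref{sum}, we get \eqref{rd}.
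\end{proof}

We first extend Theorem~\ref{sweeting} to matrices. Observe that
$$
M_{W,\alpha}f(x)\gtrsim K_Q(x)\bigg|W(x)\int_QW^{-1}f\bigg|.
$$
Hence, by \eqref{finite}, for every $1\le p<n/\alpha$,
\begin{equation}\label{mtail}
[W]_*\lesssim\sup_Q\N(K_Q,\chi_Q)\lesssim\|M_{W,\alpha}\|_{L^p\to L^{q,\infty}}.
\end{equation}

\begin{theorem}\label{maximal}
If $1<p<n/\alpha$, then $M_{W,\alpha}:L^p\longrightarrow L^{q,\infty}$ is bounded if and only if $W\in\A^*_{p,q}$.
\end{theorem}

\begin{proof}
Necessity is contained in \eqref{mtail}. For sufficiency, note that
$$
M_{W,\alpha}f\lesssim\sum_{\mathcal D}\sup_{Q\in\mathcal D}T_Q|f|,
$$
with the $3^n$ grids used above. By Lemma~\ref{chain}, it is enough to estimate $\sup_jT_{Q_j}f$ uniformly in $z$, where $Q_j=Q_j(z)$ and $f\ge0$. Put
$$
\tau_i=\|f\|_{L^p(Q_i\setminus Q_{i-1})},\qquad h_j=\sum_{i\le j}\kappa^{j-i}\tau_i.
$$
By H\"older's inequality on each $Q_i\setminus Q_{i-1}$ and \eqref{rd},
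$$
T_{Q_j}f(x)\lesssim h_j\,|Q_j|^{-\gamma}\chi_{Q_j}(x)\|k(x,\cdot)\|_{L^{p'}(Q_j)}.
$$
Then \eqref{sup} and Young's inequality for sequences give
$$
\Big\|\sup_jT_{Q_j}f\Big\|_{L^{q,\infty}}\lesssim[W]_*\|h\|_{\ell^q}\lesssim\|\tau\|_{\ell^q}\le\|\tau\|_{\ell^p}=\|f\|_{L^p}.\qedhere
$$
\end{proof}

For $I_\alpha$, the critical value of the index has to be excluded.

\begin{theorem}\label{boyd}
If $1<p<n/\alpha$, the following statements are equivalent:

\noindent (i) $WI_\alpha W^{-1}:L^p\longrightarrow L^{q,\infty}$ is bounded.

\noindent (ii) $\sup_Q\N(\chi_Q,K_Q)<\infty$.

\noindent (iii) $W\in\A^*_{p,q}$ and $\iota(W)<n-\alpha$.

\noindent When $d=1$, condition (ii) reads
$$
\sup_Q\|w\chi_Q\|_{L^{q,\infty}}\bigg(\int_{\R^n}\frac{w(y)^{-p'}}{(\ell(Q)+|y-x_Q|)^{(n-\alpha)p'}}\,dy\bigg)^{1/p'}<\infty.
$$
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ This is part of Theorem~\ref{two}.

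\noindent $(ii)\Rightarrow(iii)$ Since $K_Q\gtrsim|Q|^{-\gamma}\chi_Q$, we have $W\in\A^*_{p,q}$. Take $E=Q$ and $b=K_Q$ in \eqref{testeq}. As $K_Q^{p'}\approx\sum_{j\ge0}|2^jQ|^{-\gamma p'}\chi_{2^jQ}$, we obtain
$$
\sum_{j\ge0}2^{-j(n-\alpha)p'}\sigma_\zeta(2^jQ)\le A\,\sigma_\zeta(Q),
$$
with $A$ independent of $Q$ and $\zeta$. Proposition~\ref{upper} provides $\varepsilon>0$ such that $\overline W(t)\lesssim t^{n-\alpha-\varepsilon/p'}$.

\noindent $(iii)\Rightarrow(i)$ There is $\varepsilon>0$ such that $\overline W(t)\lesssim t^{n-\alpha-\varepsilon}$ for $t\ge1$. By \eqref{KQ} and \eqref{sum},
\begin{align*}
\|k(x,\cdot)K_Q\|_{L^{p'}}&\lesssim\sum_{j\ge0}|2^jQ|^{-\gamma}\,\overline W(2^j)\,\|k(x,\cdot)\|_{L^{p'}(Q)}\\
&\lesssim|Q|^{-\gamma}\|k(x,\cdot)\|_{L^{p'}(Q)}.
\end{align*}
Hence $\sup_Q\N(\chi_Q,K_Q)\lesssim[W]_*$. By Theorem~\ref{maximal} and \eqref{mtail}, $\sup_Q\N(K_Q,\chi_Q)$ is also finite, and Theorem~\ref{two} applies.
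\end{proof}

The index is easy to compute for powers of a distance.

\begin{corollary}\label{distance}
Let $1<p<n/\alpha$ and $0<\beta\le n$. Let $F\subset\R^n$ be a nonempty closed set such that, for every cube $Q$ and every $\varepsilon>0$,
\begin{equation}\label{codim}
|\{x\in Q:\dist(x,F)<\varepsilon\}|\lesssim(\varepsilon/\ell(Q))^\beta|Q|.
\end{equation}
Then $w=\dist(\cdot,F)^{-\beta/q}$ belongs to $\A^*_{p,q}$, and it satisfies \eqref{weak} if and only if $\beta<n$.
\end{corollary}

\begin{proof}
Put $\rho_Q=\ell(Q)+\dist(x_Q,F)$. We claim that
$$
\|w\chi_Q\|_{L^{q,\infty}}\lesssim|Q|^{1/q}\rho_Q^{-\beta/q},\qquad\|w^{-1}\|_{L^{p'}(Q)}\approx|Q|^{1/p'}\rho_Q^{\beta/q}.
$$
If $\dist(x_Q,F)\ge\sqrt n\,\ell(Q)$, this holds because $\dist(\cdot,F)\approx\rho_Q$ on $Q$. Otherwise $\rho_Q\approx\ell(Q)$. Then \eqref{codim} gives the first estimate, and it also shows that $\dist(\cdot,F)\approx\ell(Q)$ on half of $Q$, which gives the second. Thus $w\in\A^*_{p,q}$.

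Moreover, $\rho_{tQ}\le t\rho_Q$, with equality when $x_Q\in F$. Hence $\iota(w)=n/p'+\beta/q$, whereas $n-\alpha=n/p'+n/q$.
\end{proof}

\begin{remark}
The choice $F=\{0\}$, $\beta=n$ shows that $\A^*_{p,q}$ is not sufficient for \eqref{weak}. Next, let $F=\mathcal C\times\R^{n-1}$, where $\mathcal C$ is the ternary Cantor set, and let $\beta=1-\log2/\log3$. Then \eqref{codim} holds, and so does \eqref{weak}. However, each of the $2^{j-1}$ gaps of length $3^{-j}$ contributes at least a constant times $2^{-j}$ to $\int_{[0,1]^n}w^q$. This integral diverges, so $\A_{p,q}$ is not necessary, in any dimension.
\end{remark}

We close with the case $p=1$, in which the two operators have the same weights.

\begin{theorem}\label{endpoint}
If $q=n/(n-\alpha)$, the following statements are equivalent:

\noindent (i) $WI_\alpha W^{-1}:L^1\longrightarrow L^{q,\infty}$ is bounded.

\noindent (ii) $M_{W,\alpha}:L^1\longrightarrow L^{q,\infty}$ is bounded.

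\noindent (iii) $\displaystyle\esssup_{y\in\R^n}\bigg\|\frac{|W(x)W^{-1}(y)|}{|x-y|^{n-\alpha}}\bigg\|_{L^{q,\infty}(dx)}<\infty$.
\end{theorem}

\begin{proof}
Both operators are dominated by the integral in \eqref{positive}. By Minkowski's inequality, (iii) implies (i) and (ii).

Conversely, by Theorem~\ref{two} and \eqref{mtail}, either (i) or (ii) implies that $\sup_Q\N(K_Q,\chi_Q)<\infty$. In particular, $W^{-1}$ is locally essentially bounded. Let $y$ be a Lebesgue point of $W^{-1}$ and let $Q$ be centered at $y$. Then $k(x,y)\le\|k(x,\cdot)\|_{L^\infty(Q)}$ for every $x$, and hence
$$
\|K_Q\,k(\cdot,y)\|_{L^{q,\infty}}\le\N(K_Q,\chi_Q).
$$
As $\ell(Q)$ decreases to $0$, $K_Q(x)$ increases to $|x-y|^{\alpha-n}$, and (iii) follows.
\end{proof}

\begin{remark}
Both inclusions in Remark~\ref{known} (i) are strict. The weight $|x|^{-n/q}$ is not in $\A_{1,q}$, but it satisfies (iii), because
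$$
|x|^{-n}|x-y|^{-n}\lesssim|y|^{-n}\big(|x|^{-n}+|x-y|^{-n}\big).
$$
The weight $w=\dist(\cdot,\mathbb Z^n)^{-n/q}$ is in $\A^*_{1,q}$. Indeed, for $\ell(Q)\le1$ it behaves like a translate of $|x|^{-n/q}$, and for $\ell(Q)>1$ we have $\|w\chi_Q\|_{L^{q,\infty}}\lesssim|Q|^{1/q}$ and $w\gtrsim1$. It does not satisfy (iii): for each $y$, the set $\{x:w(x)^q>|x-y|^n\}$ contains a ball of measure $\approx|j|^{-n}$ around every large $j\in\mathbb Z^n$, and so it has infinite measure.
\end{remark}

\end{document}
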